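\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{conjecture}{Conjecture $C_r$}

\title{\sffamily\bfseries A short proof of the joint distribution of spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
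\maketitle

\begin{abstract}
Assuming a conjecture on short character sums, Koymans and Milovic proved that products of spin symbols oscillate over the prime ideals of a Galois number field. We give a short, self-contained proof under the same conjecture, with a larger power saving. One discriminant and the divisor bound take the place of the geometry of numbers and the geometric sieve.
\end{abstract}

\section{Introduction}
The Chebotarev Density Theorem tells us how often a prime ideal splits in a given extension of number fields. In the study of class groups and Selmer groups one also meets extensions that are built from the prime ideal itself, and then other methods are needed. The basic example is due to Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}. Let $K/\Q$ be Galois of degree $n$ and let $\sigma\in\Gal(K/\Q)$. The \emph{spin} of an odd, totally positive $\alpha\in\OO_K$ is the quadratic residue symbol
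\[
\spin(\sigma,\alpha)=\leg{\alpha}{\sigma\alpha}.
\]
For certain totally real cyclic fields with $n\geq 3$, and for $\sigma$ a generator of the Galois group, it is shown in \cite{FIMR} that the spin oscillates over principal prime ideals. This is conditional on Conjecture $C_n$ on short character sums, recalled in Section~\ref{sShort}.

Koymans and Milovic \cite{KM} extended the result to arbitrary Galois groups and to the \emph{joint spin} $s_\aaa$. This is the product of $\spin(\sigma,\alpha)$ over $\sigma$ in a set $S$, weighted by a function of $\alpha$ to a fixed modulus and summed over generators $\alpha$ of $\aaa$; see Section~\ref{sSpin}. We prove their main theorem in the following form.

\begin{theorem}\label{tMain}
Let $K$ be a Galois number field of degree $n$, and let $S\subset\Gal(K/\Q)$ be non-empty with $S\cap S^{-1}=\emptyset$. Suppose that Conjecture $C_{|S|n}$ holds with exponent $\delta>0$. Then the joint spin \eqref{eSpin} satisfies
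\[
\sum_{\substack{N\pp\leq X\\ \pp\text{ prime}}}s_\pp\ll_{K,\epsilon} X^{1-\frac{\delta}{2n(12n+1)}+\epsilon}
\]
for every $\epsilon>0$ and $X\geq 2$.
\end{theorem}

This contains \cite[Theorem 1]{KM}, where the saving in the exponent is $\delta/(54|S|^2n(12n+1))$ and where, for totally real $K$, all totally positive units are assumed to be squares. Our exponent has the same form as the one for a single spin in \cite[Theorem 1.1]{FIMR}. We do not repeat the applications in \cite{KM} to the independence of spins and to governing fields.

As in \cite{FIMR} and \cite{KM}, we reduce to linear and bilinear sums, and in the linear sums we write $\alpha=a+\beta$ and let only $a\in\Z$ vary. The main difficulty is to show that, for most $\beta$, the joint spin is a non-principal Dirichlet character in $a$ on progressions of small modulus. In \cite{KM} this takes two substantial lemmas. The first \cite[Lemma 3.1]{KM} counts norms with a large squarefull part by means of successive minima, extending an argument from \cite{KM1}; that line of argument is developed further in \cite{FU}. The second \cite[Lemma 3.2]{KM} bounds the greatest common divisor of two norms. It combines the first lemma, Bhargava's geometric sieve \cite{Bhargava}, and a count of solutions to congruences.

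Two observations make both lemmas unnecessary. First, a repeated prime ideal factor of $\beta-\sigma\beta$ does no harm, because a Jacobi symbol is a Dirichlet character whether or not its modulus is squarefree. Second, the remaining obstructions (primes of higher degree, conjugate primes, and primes shared by two elements of $S$) are all the same event: a prime divides two out of $|S|n$ linear forms in $\beta$. Such a prime divides a discriminant $\Delta$ that is independent of one coordinate of $\beta$. Once the other coordinates are fixed, the divisor bound leaves only $X^\epsilon$ possibilities for the product of all these primes.

Eliminating a variable is also the idea behind the geometric sieve \cite{Ekedahl, Poonen, Bhargava}, but we use no theorem from those papers. The use of Dedekind's lemma in Lemma~\ref{lDisc} comes from \cite{KM}, and the count of nearly square norms in Lemma~\ref{lBad} adapts one in \cite{FIMR, KM}. The sieve and the bilinear estimate follow the established arguments of \cite{FI, FIMR, KM2}. We prove both in full, so that only textbook results are quoted. Real and complex fields are treated together throughout.

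\section{Prerequisites}
Let $K$ and $S$ be as in Theorem~\ref{tMain}, and put $G=\Gal(K/\Q)$. Every element of $S$ has order at least $3$, so $n\geq 3$. We write $N$ for the norm to $\Q$, and $\alpha\succ0$ if $\alpha$ is positive in every real embedding (an empty condition for complex $K$).

Fix a positive multiple $F$ of $8\,\mathrm{disc}(K)$ such that each ideal class contains an integral ideal all of whose prime factors divide $F$. Up to sign, the integer $F$ of \cite[Section 2.2]{KM} is such a choice. Implied constants may depend on $\epsilon$, on $K$ and the choices fixed for it in this section, and on the constants in the conjecture. The value of $\epsilon$ may change from line to line. We freely use that there are $O(x)$ ideals of norm at most $x$, and the divisor bound: there are $O(b^\epsilon)$ ways to choose a fixed number of ideals whose product has norm $b$.

\subsection{Quadratic residue symbols and reciprocity}
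It is convenient to ignore the primes dividing $F$. Let $R=\OO_K[1/F]$. For $\alpha,\beta\in R$ with $\beta\neq0$, put
\[
\leg{\alpha}{\beta}=\prod_{\pp\mid\beta,\ \pp\nmid F}\leg{\alpha}{\pp}^{\ord_\pp\beta},
\]
where $\leg{\cdot}{\pp}$ is the quadratic character of $\OO_K/\pp$. We use the same definition when the lower entry is an ideal. This is the usual symbol if $\beta\in\OO_K$ is coprime to $F$. It is multiplicative in both entries, depends only on $\alpha$ modulo $\beta R$, and is unchanged when an element of $G$ is applied to both entries.

For $\alpha,\alpha'\in K^\times$, write $\alpha\sim\alpha'$ if $\alpha/\alpha'\succ0$ and $\ord_\pp(\alpha/\alpha'-1)\geq\ord_\pp F$ for all $\pp\mid F$. This equivalence relation respects products and the action of $G$. For elements of $\OO_K$ coprime to $F$, it means having the same signs and the same residue modulo $F$. Elements with prescribed valuations at the primes dividing $F$ fall into finitely many $\sim$-classes.

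\begin{lemma}\label{lRec}
For non-zero $\alpha,\beta\in R$ we have $\leg{\alpha}{\beta}=\rho(\alpha,\beta)\leg{\beta}{\alpha}$, where $\rho(\alpha,\beta)=\pm1$ depends only on the $\sim$-classes of $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Let $\rho(\alpha,\beta)$ be the product of the Hilbert symbols $(\alpha,\beta)_\nu$ over the places $\nu\mid F\infty$. Since $8\mid F$, Hensel's lemma shows that the quotient of two equivalent elements is a square at all these places. So $\rho$ depends only on the classes. If some $\pp\nmid F$ divides both $\alpha$ and $\beta$, both sides of the identity vanish. Otherwise the identity is Hilbert's product formula $\prod_\nu(\alpha,\beta)_\nu=1$, because $(\alpha,\beta)_\pp=(\beta,\alpha)_\pp=\leg{\alpha}{\pp}^{\ord_\pp\beta}$ whenever $\pp\nmid F$ and $\ord_\pp\alpha=0$.
\end{proof}

\subsection{Definition of joint spin}\label{sSpin}
Write $\OO_K^\times=T_K\times V_K$ with $T_K$ finite and $V_K$ free. Let $\psi:(\OO_K/F\OO_K)^\times\to\mathbb{C}$ be invariant under multiplication by squares of units of $\OO_K$, and scale it so that $|\psi|\leq1$. For $\alpha\in\OO_K$ totally positive and coprime to $F$, put
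\[
s(\alpha)=\psi(\alpha\bmod F)\prod_{\sigma\in S}\leg{\alpha}{\sigma\alpha},
\]
and put $s(\alpha)=0$ for all other $\alpha$. Then $s(u^2\alpha)=s(\alpha)$ for every unit $u$, so we may define
\begin{equation}\label{eSpin}
s_\aaa=\sum_{u\in\OO_K^\times/V_K^2}s(u\alpha)\quad\text{if }\aaa=(\alpha),\qquad s_\aaa=0\quad\text{if $\aaa$ is not principal.}
\end{equation}
This is the joint spin of \cite[Section 2.3]{KM}. Note that $s_\aaa\ll1$.

\subsection{Fundamental domains}
Fix an integral basis $1,\omega_2,\ldots,\omega_n$ with $K=\Q(\omega_2)$. To find one, take $\theta$ with $K=\Q(\theta)$ and extend a basis $1,\omega_2$ of $\OO_K\cap(\Q+\Q\theta)$. Let $\BB(H)$ be the set of elements of $\OO_K$ with all coordinates in $[-H,H]$. Put $\MM=\Z\omega_2+\cdots+\Z\omega_n$ and $\MM(H)=\MM\cap\BB(H)$.

For $\alpha\in K^\times$ let $\ell(\alpha)=(\log|\iota\alpha|-\frac1n\log|N\alpha|)_\iota$, where $\iota$ runs over the embeddings of $K$ in $\mathbb{C}$. By Dirichlet's unit theorem, $\ell$ maps $V_K^2$ isomorphically onto a full lattice in the real span of $\ell(K^\times)$. Fix a half-open fundamental parallelepiped $\Pi$ for this lattice. Then $\DD=\{\alpha\in\OO_K\setminus\{0\}:\ell(\alpha)\in\Pi\}$ meets each $V_K^2$-orbit in $\OO_K\setminus\{0\}$ exactly once. Let $\DD(X)=\{\alpha\in\DD:|N\alpha|\leq X\}$.

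\begin{lemma}\label{lDom}
\begin{enumerate}
\item[(a)] There is a constant $c\geq2$ such that $\DD(X)\subset\BB(cX^{1/n})$ for all $X\geq1$.
\item[(b)] For $\beta\in\OO_K$, the integers $a$ with $a+\beta\in\DD(X)$ and $a+\beta\succ0$ form $O(1)$ intervals.
\item[(c)] For $H\geq2$ and $b\geq1$, there are $O(H^\epsilon)$ elements $\gamma\in\BB(H)$ with $|N\gamma|=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Pi$ is bounded. In (b), positivity restricts $a$ to an interval, and the other conditions are $O(1)$ inequalities on functions $a\mapsto\sum_\iota c_\iota\log|a+\iota\beta|$ with real $c_\iota$. Such a function has at most $n$ real singularities, and its derivative is a rational function of degree at most $2n$. It is therefore piecewise monotone with $O(1)$ pieces.

In (c) we may assume $b\ll H^n$, so there are $O(H^\epsilon)$ possible ideals $(\gamma)$. Since $|N\gamma|\geq1$, all conjugates satisfy $H^{1-n}\ll|\iota\gamma|\ll H$. Two generators in $\BB(H)$ of the same ideal thus differ by a unit $u$ with $\ell(u)\ll\log H$, and there are $O((\log H)^n)$ such units.
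\end{proof}

\subsection{Short character sums}\label{sShort}
For an integer $r\geq3$, the conjecture from \cite{FIMR}, in the form assumed in \cite{KM}, is as follows.

\begin{conjecture}
There is an exponent $\delta>0$ such that, for every $\epsilon>0$,
\[
\sum_{M<j\leq M+L}\chi(j)\ll_{r,\epsilon}Q^{\frac{1-\delta}{r}+\epsilon}
\]
uniformly in integers $M$, $Q\geq3$ and $L\leq Q^{1/r}$, and in real non-principal Dirichlet characters $\chi$ of modulus at most $Q$.
\end{conjecture}

Necessarily $\delta\leq\frac12$. Indeed, take $\chi$ to be the Legendre symbol modulo a large prime $Q$, and $L=\lfloor Q^{1/r}\rfloor$. The mean square of the sum over $M\bmod Q$ is then $L(1-L/Q)\gg Q^{1/r}$.

\subsection{The sieve}
Put $\vartheta=\delta/(2n)$. In Section~\ref{sLinear} we prove that, uniformly in non-zero ideals $\mm$ and $X\geq1$,
\begin{equation}\label{typeI}
\sum_{N\aaa\leq X,\ \mm\mid\aaa}s_\aaa\ll X^{1-\vartheta+\epsilon}.
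\end{equation}
In Section~\ref{sBilinear} we prove that, for $x,y\geq1$ and all complex $v_\aaa,w_\bb$ of modulus at most $1$,
\begin{equation}\label{typeII}
\sum_{N\aaa\leq x}\sum_{N\bb\leq y}v_\aaa w_\bb s_{\aaa\bb}\ll(xy)^{1+\epsilon}\min(x,y)^{-\frac1{6n}}.
\end{equation}
These estimates imply the theorem by the argument of \cite[Proposition 5.2]{FIMR}, which we recall.

\begin{proof}[Proof of Theorem~\ref{tMain}]
We may assume $X\in\Z+\frac12$. Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions on ideals, and let $Z=X^{6n\vartheta/(12n+1)}$. The subscripts $\leq$ and $>$ denote restriction to norms $\leq Z$ and $>Z$. We insert Vaughan's identity
\[
\Lambda=\Lambda_\leq+\mu_\leq*\log N-\mu_\leq*\Lambda_\leq*1+\mu_>*(\Lambda_>*1)
\]
into $\sum_{N\nn\leq X}\Lambda(\nn)s_\nn$. By \eqref{typeI} and partial summation, the first three terms contribute $O(Z^2X^{1-\vartheta+\epsilon})$.

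The last term gives a bilinear sum over $N\aaa,N\bb>Z$ with $N(\aaa\bb)\leq X$, whose coefficients are $O(\log X)$. Cover its range by $O((\log X)^2)$ dyadic boxes, in each of which $N(\aaa\bb)\leq4X$. For integers $1\leq b\leq4X$ and $\kappa=1/\log X$, Perron's formula gives
\[
\mathbf{1}_{b\leq X}=\frac1{2\pi i}\int_{\kappa-iX^2}^{\kappa+iX^2}\Big(\frac Xb\Big)^z\frac{dz}z+O(X^{-1}).
\]
With $b=N\aaa\cdot N\bb$, this separates the variables at the cost of a factor $O(\log X)$. By \eqref{typeII}, the last term therefore contributes $O(X^{1+\epsilon}Z^{-1/(6n)})$. Our choice of $Z$ makes both bounds equal to $X^{1-\vartheta/(12n+1)+\epsilon}$. Higher prime powers contribute $O(X^{1/2+\epsilon})$, and partial summation removes the weight $\log N\pp$.
\end{proof}

\section{Linear sums}\label{sLinear}
We prove \eqref{typeI}. Let $m$ be the least positive integer in $\mm$. We may assume $m\leq N\mm\leq X$, as otherwise the sum is empty. Put
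\[
H=cX^{1/n},\qquad Y=X^{\delta/(2n)}.
\]
Since $\delta\leq\frac12$ and $n\geq3$, we have $Y\leq H$ and $Y^2\leq X^{1/6}$. By \eqref{eSpin} and Lemma~\ref{lDom}(a), the sum in \eqref{typeI} equals
\begin{equation}\label{eLines}
\sum_{\beta\in\MM(H)}T(\beta),\qquad\text{where}\quad T(\beta)=\sum_{\substack{a\in\Z,\ a+\beta\in\DD(X)\\ \mm\mid a+\beta}}s(a+\beta).
\end{equation}
Trivially $T(\beta)\ll H$. For $\beta=a_2\omega_2+\cdots+a_n\omega_n$, set
\[
\gamma_\sigma=\beta-\sigma\beta,\qquad P(\beta)=\prod_{\sigma\in S}N\gamma_\sigma.
\]
Then $P\in\Z[a_2,\ldots,a_n]$ is a form of degree $|S|n$. The coefficient of $a_2^{|S|n}$ is $P(\omega_2)$, which is non-zero because $\omega_2$ generates $K$.

\begin{lemma}\label{lDisc}
There is a non-zero polynomial $\Delta\in\Z[a_3,\ldots,a_n]$ with the following property. If a prime $p$ divides $P(\beta)$ but not $\Delta(\beta)$, then $p$ splits completely in $K$, and there is exactly one pair $(\pp,\sigma)$ with $\pp\mid p$, $\sigma\in S$ and $\pp\mid\gamma_\sigma$.
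\end{lemma}

\begin{proof}
The form $P$ is the product of the linear forms $\lambda_{\tau,\sigma}(\beta)=\tau\beta-\tau\sigma\beta$ with $(\tau,\sigma)\in G\times S$. No two of them are proportional. Indeed, they all vanish at $1$, so a proportionality between $\lambda_{\tau,\sigma}$ and $\lambda_{\tau',\sigma'}$ on $\MM$ extends to $K$. Dedekind's lemma on the linear independence of automorphisms then gives $\{\tau,\tau\sigma\}=\{\tau',\tau'\sigma'\}$. Hence either $(\tau,\sigma)=(\tau',\sigma')$ or $\sigma'=\sigma^{-1}$, and the latter is excluded. Define
\[
\Delta(\beta)=\prod_{\lambda\neq\lambda'}\big(\lambda(\beta)\lambda'(\omega_2)-\lambda'(\beta)\lambda(\omega_2)\big),
\]
the product being over ordered pairs of these forms. Each factor is a non-zero linear form in which $a_2$ does not appear. The coefficients of $\Delta$ lie in $\Z$ because $G$ permutes the factors.

Now let $p$ be as in the statement and fix a prime $\mathfrak{P}$ above $p$. It divides some $\lambda(\beta)$. It cannot divide two of them, for then it would divide $\Delta(\beta)$. So there is exactly one pair $(\tau,\sigma)$ with $\tau^{-1}\mathfrak{P}\mid\gamma_\sigma$. This gives the uniqueness of $(\pp,\sigma)$. The uniqueness of $\tau$ shows that $\mathfrak{P}$ has trivial stabilizer in $G$, so $p$ splits completely.
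\end{proof}

When $P(\beta)\Delta(\beta)\neq0$, we attach to $\beta$ the positive integers
\[
g=\prod_{p\mid\gcd(P(\beta),\Delta(\beta))}p,\qquad k=Fmg,\qquad q=\text{the largest divisor of $P(\beta)$ coprime to $k$}.
\]
Lemma~\ref{lDisc} applies to every prime dividing $q$. We call $\beta$ \emph{good} if $P(\beta)\Delta(\beta)\neq0$, $g\leq Y$, and $q$ is not a square.

\begin{lemma}\label{lBad}
All but $O(H^{n-1+\epsilon}/Y)$ elements of $\MM(H)$ are good.
\end{lemma}

\begin{proof}
The non-zero polynomial $P\Delta$ has $O(H^{n-2})$ zeros in $\MM(H)$. We discard them.

Next we count the $\beta$ with $g>Y$. Fix $a_3,\ldots,a_n$. This fixes the non-zero integer $\Delta(\beta)$, of size $H^{O(1)}$, and leaves $O(H^\epsilon)$ possibilities for its squarefree divisor $g$. As a polynomial in $a_2$, $P$ has at most $\max(|S|n,|P(\omega_2)|)$ roots modulo any prime, hence $O(H^\epsilon)$ roots modulo $g$. So each $g>Y$ divides $P(\beta)$ for $O(H^\epsilon(H/Y+1))$ values of $a_2$. Summing over $g$ and $a_3,\ldots,a_n$ gives $O(H^{n-1+\epsilon}/Y)$.

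Finally, suppose that $g\leq Y$ and $q$ is a square, and fix $\sigma\in S$. By Lemma~\ref{lDisc}, a prime $p\nmid k$ that divides $N\gamma_\sigma$ divides no other factor $N\gamma_{\sigma'}$ of $P(\beta)$. Its exponent in $N\gamma_\sigma$ is therefore $\ord_pq$, which is even. Thus
\[
|N\gamma_\sigma|=ed^2\qquad\text{with }e\mid Fmg\text{ and }1\leq d\ll X^{1/2}.
\]
As $g\leq Y$, there are $O(YX^\epsilon)$ possibilities for $e$. By Lemma~\ref{lDom}(c), there are then $O(YX^{1/2+\epsilon})$ possibilities for $\gamma_\sigma$. The kernel of $\beta\mapsto\beta-\sigma\beta$ on $\MM$ has rank $[K^{\langle\sigma\rangle}:\Q]-1\leq n/3-1$, so each $\gamma_\sigma$ comes from $O(H^{n/3-1})$ elements of $\MM(H)$. The total is $O(H^{n-1+\epsilon}YX^{-1/6})$, which suffices since $Y^2\leq X^{1/6}$.
\end{proof}

\begin{lemma}\label{lGood}
If $\beta\in\MM(H)$ is good, then $T(\beta)\ll YH^{1-\delta+\epsilon}$.
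\end{lemma}

\begin{proof}
The condition $\mm\mid a+\beta$ selects at most one class of $a$ modulo $m$, hence at most $Fg\leq FY$ classes modulo $k$. It suffices to bound by $O(H^{1-\delta+\epsilon})$ the sum over one class $a\equiv a_0\bmod k$ within one of the intervals of Lemma~\ref{lDom}(b). There the elements $\alpha=a+\beta$ are totally positive and congruent modulo $F$. We may assume that they are coprime to $F$, and then they lie in one $\sim$-class.

Since $\alpha-\sigma\alpha=\gamma_\sigma$, Lemma~\ref{lRec} gives
\[
\leg{\alpha}{\sigma\alpha}=\leg{\gamma_\sigma}{\sigma\alpha}=\pm\leg{\sigma\alpha}{\gamma_\sigma}=\pm\leg{\alpha}{\gamma_\sigma},
\]
with a sign independent of $a$. So $s(\alpha)$ is a constant of modulus at most $1$ times $\leg{a+\beta}{\gamma}$, where $\gamma=\prod_{\sigma\in S}\gamma_\sigma$ has norm $P(\beta)$.

The prime factors of $\gamma$ that divide $k$ contribute a constant to this symbol, because $a$ is fixed modulo $k$. By Lemma~\ref{lDisc}, the other prime factors $\pp$ of $\gamma$ have degree one, and exactly one of them lies above each prime $p\mid q$. In particular $\ord_\pp\gamma=\ord_pq$. Choose $b\in\Z$ congruent to $\beta$ modulo each of these $\pp$. Their contribution is then the Jacobi symbol $\leg{a+b}{q}$. Writing $a=a_0+kj$ and choosing $j_0$ with $kj_0\equiv a_0+b\bmod q$, we have
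\[
\leg{a+b}{q}=\leg{k}{q}\leg{j+j_0}{q}.
\]
As $q$ is odd and not a square, $\leg{\cdot}{q}$ is a real non-principal character. Its modulus is $O(H^{|S|n})$, and $j$ runs over at most $2H+1$ consecutive integers. Conjecture $C_{|S|n}$, with $Q$ a suitable integer of order $H^{|S|n}$, bounds the sum over $j$ by $O(H^{1-\delta+\epsilon})$.
\end{proof}

We use Lemma~\ref{lGood} for good $\beta$ and the trivial bound for the others. Since $H^\delta\geq Y^2$, the sum \eqref{eLines} is
\[
\ll H^{n-1}\cdot YH^{1-\delta+\epsilon}+\frac{H^{n-1+\epsilon}}{Y}\cdot H\ll\frac{X^{1+\epsilon}}{Y}.
\]
This proves \eqref{typeI}.

\section{Bilinear sums}\label{sBilinear}
It remains to prove \eqref{typeII}. By symmetry we may assume $y\leq x$. Only ideals coprime to $F$ contribute, and from now on $\aaa$ and $\bb$ denote such ideals. For $\xi\in\OO_K$ put
\[
\chi_\bb(\xi)=\prod_{\sigma\in S\cup S^{-1}}\leg{\xi}{\sigma\bb}.
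\]
This is multiplicative in both $\xi$ and $\bb$. Recall that a positive integer is \emph{squarefull} if no prime divides it exactly once, and that there are $O(y)$ squarefull integers up to $y^2$.

\begin{lemma}\label{lBox}
If $b=N\bb$ is not squarefull and $L\geq1$, then $\sum_{\xi\in\BB(L)}\chi_\bb(\xi)\ll bL^{n-1}$.
\end{lemma}

\begin{proof}
Suppose that $p$ divides $b$ exactly once. Then $\bb$ has just one prime factor $\pp$ above $p$, which has norm $p$ and exponent $1$. As $p\nmid F$ is unramified, the conjugates of $\pp$ are distinct. So for $\tau\in S$, the prime $\tau\pp$ divides $\prod_{\sigma\in S\cup S^{-1}}\sigma\bb$ exactly once. By the Chinese Remainder Theorem, $\chi_\bb$ is a non-principal character modulo $b\OO_K$. Its sum over any cube of side $b$ in $\OO_K\cong\Z^n$ therefore vanishes, and disjoint such cubes inside $\BB(L)$ cover all but $O(bL^{n-1})$ of its points.
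\end{proof}

We first separate the variables in $s_{\aaa\bb}$. We may restrict $\aaa$ to one ideal class and $\bb$ to the inverse class. In the class of $\bb$, choose an integral ideal $\ccc$ whose prime factors divide $F$. For each $\aaa$ choose a generator $\alpha\in\DD$ of $\aaa\ccc$, and for each $\bb$ choose a generator $\beta\in R$ of $\bb\ccc^{-1}$. Then $s_{\aaa\bb}=\sum_us(u\alpha\beta)$, with $u$ running over fixed representatives of $\OO_K^\times/V_K^2$. We treat each $u$ separately and absorb it into $\beta$.

The valuations of $\alpha$ and $\beta$ at the primes dividing $F$ are fixed. After splitting into $O(1)$ sums, we may thus fix their $\sim$-classes, and with them the signs of $\alpha\beta$ and its residue modulo $F$. We have $\leg{\beta}{\sigma\alpha}=\leg{\sigma^{-1}\beta}{\alpha}$, so Lemma~\ref{lRec} gives
\[
\leg{\alpha\beta}{\sigma(\alpha\beta)}=\pm\leg{\alpha}{\sigma\alpha}\leg{\beta}{\sigma\beta}\leg{\alpha}{\sigma\bb}\leg{\alpha}{\sigma^{-1}\bb}
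\]
with a fixed sign. We multiply over $\sigma\in S$, use $S\cap S^{-1}=\emptyset$, and absorb into the coefficients all factors that depend on one variable only. It then suffices to bound
\[
B=\sum_{N\bb\leq y}\sum_\alpha v_\alpha w_\bb\,\chi_\bb(\alpha),\qquad|v_\alpha|,|w_\bb|\leq1,
\]
where the $\alpha\in\OO_K$ generate distinct non-zero ideals and have conjugates of size $O(x^{1/n})$.

Put $h=3n$. A product of $h$ such elements lies in $\BB(L)$ for some $L$ with $x^3\leq L\ll x^3$. By H\"older's inequality,
\[
|B|^h\ll y^{h-1}\sum_{N\bb\leq y}\Big|\sum_\alpha v_\alpha\chi_\bb(\alpha)\Big|^h=y^{h-1}\sum_{\xi\in\BB(L)}c_\xi\sum_{N\bb\leq y}z_\bb\,\chi_\bb(\xi),
\]
where $|z_\bb|=1$ and $c_\xi=\sum_{\alpha_1\cdots\alpha_h=\xi}v_{\alpha_1}\cdots v_{\alpha_h}$. Since the $\alpha$ generate distinct ideals, the divisor bound gives $c_\xi\ll x^\epsilon$. The Cauchy--Schwarz inequality now yields
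\[
|B|^{2h}\ll y^{2h-2}x^\epsilon L^n\sum_{N\bb_1,N\bb_2\leq y}\Big|\sum_{\xi\in\BB(L)}\chi_{\bb_1\bb_2}(\xi)\Big|.
\]
There are $O(y^{1+\epsilon})$ pairs for which $N(\bb_1\bb_2)$ is squarefull, and each contributes $O(L^n)$. By Lemma~\ref{lBox}, the other pairs contribute $O(y^4L^{n-1})$ in total, which is $O(yL^n)$ because $L\geq y^3$. As $L^n\ll x^h$, we obtain $|B|^{2h}\ll x^{2h+\epsilon}y^{2h-1}$, that is,
\[
B\ll x^{1+\epsilon}y^{1-\frac1{6n}}.
\]
This is \eqref{typeII}, and the proof of Theorem~\ref{tMain} is complete.

\end{document}
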